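\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\A}{\mathfrak A_{n,m}}
\newcommand{\D}{\mathfrak D_{n,m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dn}{{\vee}}
\newcommand{\up}{{\wedge}}
\newcommand{\ci}{{\circ}}
\newcommand{\cx}{{\times}}
\newcommand{\bu}{{\bullet}}

\title[Spherical covers and deformed quantum CMS problem]{Spherical covers and the spectral decomposition of a deformed quantum Calogero-Moser problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the symmetric pair $\g=\mathfrak{gl}(n,2m)$, $\fk=\mathfrak{osp}(n,2m)$ Sergeev and Veselov identified the finite-dimensional generalised eigenspaces of the deformed Calogero-Moser integrals with spaces of invariant functionals on projective $\g$-modules. We describe all generalised eigenspaces, including the infinite-dimensional ones. Each is a free module over a tensor power of the dual numbers, on which the integrals act by an explicit formula, with one generator for every irreducible spherical module with the given central character. We also classify the irreducible spherical modules. The criterion conjectured by Sergeev and Veselov turns out to be correct if and only if $n\le2$ or $m=1$.
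\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The radial parts of the invariant differential operators on a symmetric space are quantum integrals of a Calogero-Moser-Sutherland (CMS) system, and the zonal spherical functions are their joint eigenfunctions \cite{OP}. For symmetric superspaces this role passes to the deformed CMS systems \cite{CFV,Ser,SV04}. The basic example is the pair
$$X=(\g,\fk)=(\mathfrak{gl}(n,2m),\mathfrak{osp}(n,2m)),\qquad n,m\ge1,$$
which leads to the operator
\begin{multline}\label{L2}
\mathcal L_2=\sum_{i=1}^n\partial_{x_i}^2+k\sum_{j=1}^m\partial_{y_j}^2
-k\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\partial_{x_i}-\partial_{x_j})\\
-\sum_{i<j}\frac{y_i+y_j}{y_i-y_j}(\partial_{y_i}-\partial_{y_j})
-\sum_{i,j}\frac{x_i+y_j}{x_i-y_j}(\partial_{x_i}-k\partial_{y_j})
\end{multline}
with $k=-\frac12$, where $\partial_x=x\,\partial/\partial x$. Its algebra of quantum integrals $\D$ is a quotient of the centre $Z(\g)$ of $U(\g)$. It acts on the algebra $\A$ of Laurent quasi-invariants, that is, of $S_n\times S_m$-invariant Laurent polynomials $f(x,y)$ such that $(\partial_{x_i}-k\partial_{y_j})f$ vanishes on $x_i=y_j$ for all $i,j$. This algebra is a direct sum of generalised eigenspaces $\A(\chi)$.

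Sergeev and Veselov \cite{SV} proved that if $\A(\chi)$ is \emph{finite-dimensional}, then it is isomorphic as a $Z(\g)$-module to $(P^*)^{\fk}$ for a unique projective indecomposable $\g$-module $P$. Three questions were left open. The first concerns the infinite-dimensional generalised eigenspaces, which occur for all $n\ge2$. The second is the form of the action of $\D$, which in the finite-dimensional case they expected to be governed by the algebra
$$R_r=\C[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1^2,\dots,\epsilon_r^2).$$
The third is which irreducible modules $L(\lambda)$ are \emph{spherical}, meaning that $L(\lambda)^{\fk}\neq0$.

Sergeev \cite{Ser2} later showed that for transcendental $k$ the generalised eigenspaces are regular representations of the algebras $R_r$. In that case they are all finite-dimensional, and the result does not apply to $k=-\frac12$. Sphericity of $L(\lambda)$ is known for sufficiently large weights by Alldridge and Schmittner \cite{AS}, and under a typicality condition by \cite{SV}. Sherman \cite{Sh} determined the highest weights of the finite-dimensional highest weight modules having an invariant functional. The corresponding problem for irreducible modules is his Question C, for which he proposed a conjectural answer.

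In this paper we answer all three questions for the pair $X$. Call a finite-dimensional module $U$ \emph{zonal} if each of $U$ and $U^*$ is generated by a $\fk$-invariant vector. We show that among the zonal modules whose only irreducible quotient is a given spherical module $L(\lambda)$ there is a largest one, of which all the others are quotients. We call it the \emph{spherical cover} $Q(\lambda)$. Our main theorem is the following.

\begin{thm}\label{main}
Let $\A(\chi)$ be any non-zero generalised eigenspace, and let $\Lambda(\chi)$ be the set of highest weights of the irreducible spherical modules with central character $\chi$.

$1)$ Taking matrix coefficients defines an isomorphism of $Z(\g)$-modules
$$\Psi:\bigoplus_{\lambda\in\Lambda(\chi)}(Q(\lambda)^*)^{\fk}\longrightarrow\A(\chi).$$

$2)$ The image of $\D$ in $\operatorname{End}\A(\chi)$ is isomorphic to $R_r$ for some $r=r(\chi)\le\min(n,m)$, and every summand is its regular representation.

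$3)$ The zonal spherical functions of the modules $L(\lambda)$, $\lambda\in\Lambda(\chi)$, form a basis of the space of joint eigenfunctions in $\A(\chi)$.

$4)$ Either $\Lambda(\chi)=\{\lambda\}$ and $Q(\lambda)$ is the projective cover of $L(\lambda)$, or $\Lambda(\chi)$ is infinite and none of the modules $Q(\lambda)$ is projective.
\end{thm}

The first alternative in part 4 is the case treated in \cite{SV}. The number $r(\chi)$ and the set $\Lambda(\chi)$ can be read off a weight diagram, and the action of all the integrals is given by formula (\ref{action}) below.

To describe $\Lambda(\chi)$, recall from \cite{SV} that a dominant weight $\lambda\in\Z^{n+2m}$ is \emph{admissible} if $\lambda_1,\dots,\lambda_n$ are even and $\lambda_{n+2j-1}=\lambda_{n+2j}$ for $j=1,\dots,m$. Put
\begin{equation}\label{ac}
a_i=\lambda_i+1-i\quad(1\le i\le n),\qquad c_j=j-n-\lambda_{n+j}\quad(1\le j\le 2m),
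\end{equation}
and let $A_\lambda=\{a_i\}$, $C_\lambda=\{c_j\}$.

\begin{thm}\label{class}
The module $L(\lambda)$ is spherical if and only if $\lambda$ is admissible and the number $\min(A_\lambda\cap I)-\min I$ is even for every maximal segment of consecutive integers $I\subset C_\lambda$ which meets $A_\lambda$.
\end{thm}

It was conjectured in \cite[Section 5]{SV} that $L(\lambda)$ is spherical whenever the highest weights of $L(\lambda)$ and $L(\lambda)^*$ are both admissible. We deduce that this is true when $n\le2$ or $m=1$, and false for all other $n,m$.

Our main tool is the translation functors $E_i,F_i$ of Brundan and Stroppel \cite{Br,BS}. Since the natural module is self-dual over $\fk$, the modules $F_{i+1}U$ and $E_iU$ have the same invariants, and this relation drives all the proofs. Restriction from the general linear to the orthosymplectic supergroup is studied from a related categorical point of view in \cite{SSS}. The residue calculus of Section 4 is borrowed from the theory of categorical actions \cite{CR,BSW}.

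The paper is organised as follows. In Section 2 we identify $\A$ with the algebra of all regular zonal functions. Section 3 describes the admissible weights by diagrams, and Section 4 studies the effect of translation functors on invariants. Theorem \ref{class} is proved in Section 5 and Theorem \ref{main} in Section 6. In Section 7 we work out the smallest counterexample to the conjecture.

\section{Zonal functions and Laurent quasi-invariants}

Let $V=V_0\oplus V_1=\C^{n|2m}$ carry an even non-degenerate supersymmetric form, and let $\delta=n-2m$. We use a basis of $V$ in which $e_1,\dots,e_n$ are orthonormal and $e_{n+2j-1},e_{n+2j}$ are symplectic pairs. Highest weights refer to the upper triangular Borel subalgebra. Write $g^\dagger$ for the adjoint of $g\in G=GL(V)$. The involution $\theta(g)=(g^\dagger)^{-1}$ has fixed subgroup $OSp(V)$ and gives the decomposition $\g=\fk\oplus\mathfrak p$.

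Let $\cF$ be the category of finite-dimensional $G$-modules in which the vectors of weight $\mu$ have parity $\mu_{n+1}+\dots+\mu_{n+2m}$. Its irreducible, Kac and projective indecomposable modules are denoted by $L(\lambda)$, $K(\lambda)$ and $P(\lambda)$. As in \cite{SV}, $U^{\fk}$ denotes the space of vectors invariant under both $\fk$ and $O(n)$, that is, under $OSp(V)$. We put $\Phi(U)=(U^*)^{\fk}$ and let $z\in Z(\g)$ act on this space by $l\mapsto l\circ z$.

The module $U^\natural=(U^*)^\theta$ has the same character as $U$ and coincides with $U^*$ over $OSp(V)$. In particular $L(\lambda)^\natural\cong L(\lambda)$, so $\dim L(\lambda)^{\fk}=\dim\Phi(L(\lambda))$.

Let $\cO\subset\C[G]\subset U(\g)^*$ be the algebra of regular functions on $OSp(V)\backslash G$. It consists of the matrix coefficients
$$\phi_{v,l}(x)=l(xv),\qquad x\in U(\g),\quad v\in U\in\cF,\quad l\in\Phi(U),$$
and is a $\g$-module with $y\phi_{v,l}=\phi_{yv,l}$. Frobenius reciprocity gives
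\begin{equation}\label{frob}
\Hom_\g(U,\cO)=\Phi(U).
\end{equation}
A functional $l\in\Phi(U)$ generates $U^*$ exactly when the corresponding map $U\to\cO$ is injective. Hence the zonal modules are, up to isomorphism, the submodules of $\cO$ generated by one element of $\cO^{\fk}$. If $L(\lambda)$ is spherical, the invariant vector of its image in $\cO$ is its \emph{zonal spherical function}.

Let $i^*$ be the restriction to the torus of matrices
$$\operatorname{diag}(s_1,\dots,s_n,t_1,t_1,\dots,t_m,t_m),$$
and put $x_i=s_i^2$, $y_j=t_j^2$. We use the following results.

\begin{proposition}[{\cite[Sections 4 and 5]{SV}}]\label{known}
$1)$ The space $\Phi(K(\lambda))$ is one-dimensional if $\lambda$ is admissible, and zero otherwise.

$2)$ The map $i^*$ is injective on $\cO^{\fk}$. There is a surjective homomorphism $\psi:Z(\g)\to\D$ such that $i^*(z\phi)=\psi(z)i^*(\phi)$. It sends the quadratic Casimir element to $4\mathcal L_2$.
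\end{proposition}

By part 1, a spherical module $L(\lambda)$ has admissible highest weight and $\dim L(\lambda)^{\fk}=1$.

The next theorem is a global version of the Chevalley restriction theorem for symmetric superpairs \cite{AHZ,RSS}. We deduce it from the polynomial case: for $k=-\frac12$ the polynomials in $\A$ are generated by the deformed Newton sums
$$N_s=x_1^s+\dots+x_n^s-2(y_1^s+\dots+y_m^s)$$
with $s\ge1$, see \cite{SV04,SV05}.

\begin{thm}\label{chev}
The map $i^*$ is an isomorphism of $\cO^{\fk}$ onto $\A$.
\end{thm}

\begin{proof}
That the image lies in $\A$ is seen as in \cite{SV}. For $\phi\in\cO^{\fk}$, invariance under $O(n)\times Sp(2m)$ shows that $f=i^*\phi$ is a symmetric Laurent polynomial in $x$ and $y$. The same holds for $\mathcal L_2f$, and the absence of a pole at $x_i=y_j$ is the quasi-invariance of $f$.

The function $\operatorname{str}(gg^\dagger)^s\in\cO^{\fk}$ restricts to $N_s$, so the image contains all polynomials in $\A$. Put
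$$\Pi=\prod_ix_i\prod_jy_j,\qquad\Delta=\prod_{i,j}(x_i-y_j),\qquad w_{ij}=\frac{\Pi^2\Delta^3}{(x_i-y_j)^3},$$
$$h_0=\Pi\Delta^2,\qquad h_1=\sum_{i,j}\Big(w_{ij}-2(x_i-y_j)\Big(\frac{\partial w_{ij}}{\partial x_i}+\frac12\frac{\partial w_{ij}}{\partial y_j}\Big)\Big).$$
The summand $(i,j)$ of $h_1$ is quasi-invariant on $x_i=y_j$, and the other summands are divisible by $(x_i-y_j)^2$. So $h_0,h_1$ are polynomials in $\A$ divisible by $\Pi$, and $h_1=w_{ij}$ on $x_i=y_j$. Write $h_a=i^*H_a$, where $H_a$ is a polynomial in the functions $\operatorname{str}(gg^\dagger)^s$.

On $G_0=GL(n)\times GL(2m)$ the value of $H_a$ is $h_a(x,y)$, where $x_i$ are the eigenvalues of $gg^\dagger$ on $V_0$ and $y_j$ are its doubled eigenvalues on $V_1$. We claim that the common zeros of $H_0,H_1$ in $G_0$ have codimension at least 2. Let $Y$ be an irreducible component of the hypersurface $H_0=0$. It contains no orbit of the group $\C^*$ of scalar matrices in $GL(n)$, so $\C^*Y$ is dense in $G_0$. Hence $Y$ meets the dense open $\C^*$-stable set where the ratios $x_i/y_j$ are pairwise distinct. At such a point of $Y$ exactly one difference $x_i-y_j$ vanishes, so $H_1\ne0$. This proves the claim.

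Now let $f\in\A$. For large $M$ both $h_0^Mf$ and $h_1^Mf$ are polynomials, so $h_a^Mf=i^*\phi_a$ with $\phi_a\in\cO^{\fk}$. By injectivity $\phi_0H_1^M=\phi_1H_0^M$. Thus the fractions $\phi_a/H_a^M$ define a function $\phi$ on $G$ which is regular outside codimension 2. The structure sheaf of $G$ is a free module over that of the smooth variety $G_0$, so $\phi$ is regular everywhere. It is two-sided invariant, because $H_0^M\phi$ and $H_0$ are and $H_0$ is not a zero divisor. Finally $i^*\phi=f$.
\end{proof}

Let $\cF_\chi$ and $\cO_\chi$ be the parts of $\cF$ and $\cO$ with generalised central character $\chi$. Identifying the characters of $\D$ with central characters by means of $\psi$, we obtain
\begin{equation}\label{ident}
\A(\chi)\cong\cO_\chi^{\fk}.
\end{equation}

\section{Weight diagrams of admissible weights}

Following \cite{BS}, the \emph{diagram} of a dominant weight $\lambda$ is the labelling of $\Z$ by
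$$\dn\ \text{ on }A_\lambda\cap C_\lambda,\qquad\cx\ \text{ on }A_\lambda\setminus C_\lambda,\qquad\ci\ \text{ on }C_\lambda\setminus A_\lambda,\qquad\up\ \text{ elsewhere}.$$
The vertices labelled $\dn$ or $\up$ are called \emph{free}. Replacing their labels by $\bu$ gives the \emph{core} of $\lambda$. The letter $\sigma$ will stand for one of $\dn,\up$, and $\bar\sigma$ for the other.

For a polynomial $f$ in one variable let $z_f\in Z(\g)$ be the element which acts on modules of highest weight $\lambda$ by
$$\sum_{i=1}^nf(a_i)-\sum_{j=1}^{2m}f(c_j).$$
These elements generate $Z(\g)$, and two weights have the same central character if and only if they have the same core (see \cite[Section 6]{SV}).

The next lemma recasts the combinatorics of \cite[Section 6]{SV} in a form suited to infinite equivalence classes.

\begin{lemma}\label{syll}
A weight is admissible if and only if its diagram can be cut into syllables of the form
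$$\cx,\qquad\ci\ci,\qquad\sigma\,\ci^{2l}\,\sigma,\qquad\sigma\,\ci^{2l+1}\,\bar\sigma\qquad(l\ge0)$$
so that far to the right the syllables are $\up\up$ on the vertices $\{2t-1,2t\}$. The positions of the cuts depend only on the core.
\end{lemma}

\begin{proof}
By (\ref{ac}), admissibility means that $C_\lambda$ and $\Z\setminus A_\lambda$ can both be tiled by dominoes $\{c,c+1\}$, the second tiling consisting of the dominoes $\{2t-1,2t\}$ far to the right. Regard the dominoes of both tilings as edges of a graph on $\Z$. The vertices $\cx$ have degree 0, the free vertices have degree 1, and the vertices $\ci$ have degree 2. So a component is a single $\cx$, a double edge $\ci\ci$, or a path with free ends and interior vertices $\ci$. Along a path the two tilings alternate, so its ends have equal labels exactly when the number of interior vertices is even. Conversely, a cutting into syllables gives both tilings. The paths join consecutive free vertices, starting from the right, so they are determined by the core.
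\end{proof}

Call $\chi$ \emph{admissible} if it is the central character of an admissible weight. The free vertices of its core are then grouped in pairs, the ends of the syllables. A pair is \emph{pure} if it encloses an even number of $\ci$, and \emph{mixed} otherwise. There are infinitely many pure pairs and finitely many mixed pairs. We denote the latter by
$$(p_1,q_1),\dots,(p_r,q_r),\qquad p_t<q_t,\quad r=r(\chi).$$
The admissible weights with character $\chi$ are obtained by labelling each mixed pair $\dn\up$ or $\up\dn$, labelling any $d=d(\chi)$ pure pairs $\dn\dn$, and labelling the rest $\up\up$. Here $r+2d$ is the degree of atypicality. Counting the elements of $A_\lambda$ and $C_\lambda$ gives
\begin{equation}\label{ineq}
n\ge r+2d,\qquad m\ge r+d.
\end{equation}

An admissible weight is \emph{reduced} if all its mixed pairs are labelled $\dn\up$. There is one reduced weight with character $\chi$ if $d=0$, and infinitely many if $d>0$. By Lemma \ref{syll}, mixed pairs $\up\dn$ correspond to maximal segments of $C_\lambda$ which begin with an odd number of $\ci$ followed by $\dn$. So Theorem \ref{class} says that \emph{$L(\lambda)$ is spherical if and only if $\lambda$ is reduced}.

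Finally, the \emph{caps} of any diagram join each $\dn$ to the first $\up$ on its right such that equally many $\dn$ and $\up$ lie between them.

\section{Translation functors and invariant vectors}

Let $\Omega\in\g\otimes\g$ be the Casimir tensor of the supertrace form. For $U\in\cF$ consider the endomorphisms
$$\xi=\Omega\ \text{ of }U\otimes V,\qquad\xi'=-\Omega-\delta\ \text{ of }U\otimes V^*.$$
Let $F_iU\subset U\otimes V$ and $E_iU\subset U\otimes V^*$ be their generalised eigenspaces with eigenvalue $i\in\Z$. The functors $F_i,E_i$ are exact and biadjoint.

The Kac factors of $K(\lambda)\otimes V$ are obtained by a move $a_i\to a_i+1$ or $c_j\to c_j-1$, and $\xi$ acts on them by $a_i$ and $c_j-1$ respectively. Those of $K(\lambda)\otimes V^*$ are obtained by $a_i\to a_i-1$ or $c_j\to c_j+1$, and $\xi'$ acts by $a_i-1$ and $c_j$.

We need the following facts. In parts 1 and 2 only the labels at $i,i+1$ are shown, and the others are unchanged.

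\begin{proposition}[{\cite[Section 2]{BS}, see also \cite{Br}}]\label{BS}
$1)$ On irreducible and on Kac modules $F_i$ acts by $\sigma\ci\mapsto\ci\sigma$ and $\cx\sigma\mapsto\sigma\cx$, and $E_i$ acts by the inverse rules. They are mutually inverse equivalences between the corresponding categories $\cF_\chi$.

$2)$ The module $F_iK(\cx\ci)$ has a Kac flag with factors $K(\dn\up)$ and $K(\up\dn)$. Moreover,
$$E_iK(\sigma\bar\sigma)\cong K(\cx\ci),\qquad E_iL(\dn\up)\cong L(\cx\ci),\qquad E_iP(\dn\up)\cong P(\cx\ci)^{\oplus2},$$
while $E_i$ kills $K(\sigma\sigma)$, $L(\sigma\sigma)$ and $L(\up\dn)$.

$3)$ The module $P(\lambda)$ has socle $L(\lambda)$. It has a multiplicity-free Kac flag, whose weights are obtained from $\lambda$ by exchanging the labels at the ends of the caps in an arbitrary subset of its caps.
\end{proposition}

For a submodule of $U\otimes V$, $U\otimes V\otimes V^*$ and so on, we write $z^U$ for the action of $z\in Z(\g)$ on the factor $U$ alone.

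\begin{lemma}\label{slide}
The element $z_f$ acts on $U\otimes V$ as $z_f^U+f(\xi+1)-f(\xi)$, and on $U\otimes V^*$ as $z_f^U+f(\xi')-f(\xi'+1)$.
\end{lemma}

\begin{proof}
Let $U=K(\lambda)$, where the eigenvalues listed above are pairwise distinct. Then the tensor product is a direct sum of Kac modules, and the formula is clear on each of them. The difference of its two sides is a matrix with entries in $U(\g)$, and these entries annihilate all such $K(\lambda)$. For any given depth, these modules include a Zariski dense family of irreducible modules which coincide with the Verma modules down to that depth. By the usual Poincar\'e-Birkhoff-Witt argument their common annihilator is zero.
\end{proof}

The following relation is the key to all that follows.

\begin{lemma}\label{refl}
There are isomorphisms, natural in $U\in\cF$,
$$(F_{i+1}U)^{\fk}\cong(E_iU)^{\fk},\qquad\Phi(F_{i+1}U)\cong\Phi(E_iU),$$
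under which $\xi$ corresponds to $\xi'+1$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_{\fk}+\Omega_{\mathfrak p}$. The form identifies $V^*$ with $V^\theta$, and hence $U\otimes V^*$ with $U\otimes V$ as $OSp(V)$-modules. Then $\xi'$ becomes $-\Omega_{\fk}+\Omega_{\mathfrak p}-\delta$, so $\xi-\xi'=2\Omega_{\fk}+\delta$. On an invariant vector or functional, an element of $\fk$ acting on $U$ can be replaced by its negative acting on $V$. So $-\Omega_{\fk}$ acts there as the Casimir element of $\fk$ acts on $V$, namely by $(\delta-1)/2$. Thus $\xi-\xi'=1$ on $(U\otimes V)^{\fk}$ and on $\Phi(U\otimes V)$. It remains to pass to generalised eigenspaces.
\end{proof}

Consider the series $B(u)=1+\operatorname{str}_V(u-\Omega)^{-1}\in Z(\g)[[u^{-1}]]$. On each $U\in\cF$ it is a rational function of $u$. By the super version of the Perelomov-Popov formula (see \cite{JG}), it acts on modules of highest weight $\lambda$ by
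\begin{equation}\label{PP}
B_\lambda(u)=\prod_{i=1}^n\frac{u-a_i+1}{u-a_i}\prod_{j=1}^{2m}\frac{u-c_j}{u-c_j+1}.
\end{equation}
Equivalently,
\begin{equation}\label{exp}
B(u)=\exp z_{g},\qquad g(a)=\log\frac{u-a+1}{u-a},
\end{equation}
where $g$ is expanded in powers of $u^{-1}$.

Coevaluation and evaluation, composed with the projection onto $E_jF_jU\subset U\otimes V\otimes V^*$ and with its inclusion, give natural maps $\iota:U\to E_jF_jU$ and $\tau:E_jF_jU\to U$. For $U\in\cF_\chi$, the only summand of $F_jU\otimes V^*$ with central character $\chi$ is $E_jF_jU$. Therefore $\tau\xi^a\iota$ is the partial supertrace of $\xi^a$ times the projector onto $F_jU$, that is,
\begin{equation}\label{res}
\tau\,\xi^a\,\iota=\operatorname{Res}_{u=j}u^aB(u),\qquad a\ge0.
\end{equation}

\begin{lemma}\label{EF}
Suppose that the core of $\chi$ at $j,j+1$ is $\bu\ci$ or $\cx\ci$, and put $e=1$ or $e=2$ respectively. For $U\in\cF_\chi$ the maps
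$$(\xi^a\iota)_{0\le a<e}:U^{\oplus e}\to E_jF_jU,\qquad(\tau\xi^a)_{0\le a<e}:E_jF_jU\to U^{\oplus e}$$
are isomorphisms, and $\xi=\xi'$ on $E_jF_jU$.
\end{lemma}

\begin{proof}
Let first $U=K(\lambda)$. By (\ref{PP}), $B_\lambda(u)$ has a pole of order exactly $e$ at $u=j$. By (\ref{res}), the scalar $\tau(\xi-j)^a\iota$ is zero for $a\ge e$ and non-zero for $a=e-1$. So the composition of the two maps is invertible. Since $\dim E_jF_jU=e\dim U$ by Proposition \ref{BS}, both maps are isomorphisms. By exactness and the five lemma this extends to projective modules, and then, using projective presentations, to all $U$.

The first map is natural and $\g$-linear, so every $z\in Z(\g)$ acts on $E_jF_jU$ as $z^U$. On the other hand, for $f(a)=a^2$ Lemma \ref{slide} gives $z_f=z_f^U+2(\xi-\xi')$. Hence $\xi=\xi'$.
\end{proof}

Now let $\chi',\chi$ be central characters whose cores differ only at $j,j+1,j+2$, in one of the two ways
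\begin{equation}\label{steps}
\bu\ci\ci\ \longrightarrow\ \ci\ci\bu\quad(e=1),\qquad\qquad\cx\ci\ci\ \longrightarrow\ \bu\ci\bu\quad(e=2).
\end{equation}
The functor $T_j=F_{j+1}F_j:\cF_{\chi'}\to\cF_\chi$ has the two-sided adjoint $T_j^*=E_jE_{j+1}$. We extend these functors to unions of finite-dimensional modules.

\begin{proposition}\label{T}
$1)$ $\cO_\chi\cong T_j\cO_{\chi'}$.

$2)$ For $U\in\cF_{\chi'}$ there are natural isomorphisms $T_j^*T_jU\cong U^{\oplus e}$, $\Phi(T_jU)\cong\Phi(U)^{\oplus e}$ and
$$(T_jU)^{\fk}\cong(E_jF_jU)^{\fk}=\bigoplus_{0\le a<e}\xi^a\iota(U^{\fk}).$$

$3)$ Under the last isomorphism the action of $z_f$ on $(T_jU)^{\fk}$ becomes $z_f^U+f(\xi+2)-f(\xi)$.
\end{proposition}

\begin{proof}
In both cases $F_{j+1}$ is an equivalence of type $\bu\ci\to\ci\bu$ onto $\cF_\chi$, with inverse $E_{j+1}$. So for $W\in\cF_\chi$, by (\ref{frob}) and Lemma \ref{refl},
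$$\Hom_\g(W,\cO_\chi)\cong\Phi(F_{j+1}E_{j+1}W)\cong\Phi(T_j^*W)\cong\Hom_\g(W,T_j\cO_{\chi'}).$$
These isomorphisms are natural in $W$, and part 1 follows from the Yoneda lemma. For part 2, note that $T_j^*T_j\cong E_jF_j$, apply Lemma \ref{refl} to $F_jU$, and use Lemma \ref{EF}.

Let $\xi_1,\xi_2$ be the operators $\xi$ belonging to $F_j$ and $F_{j+1}$. By Lemma \ref{slide}, on $T_jU$ we have
$$z_f=z_f^U+f(\xi_1+1)-f(\xi_1)+f(\xi_2+1)-f(\xi_2).$$
Under the isomorphism of part 2, $\xi_1$ becomes $\xi$, and $\xi_2$ becomes $\xi'+1=\xi+1$. This gives part 3.
\end{proof}

\section{Irreducible spherical modules}

We begin with the central characters which have no mixed pairs.

\begin{proposition}\label{pure}
If $\lambda$ is admissible and has no mixed pairs, then $L(\lambda)$ is spherical.
\end{proposition}

\begin{proof}
Apply the isomorphism $\Phi(F_{j+1}L)\cong\Phi(E_jL)$ to irreducible modules $L$ whose labels at $j,j+1,j+2$ are $\ci\sigma\ci$, $\sigma\cx\sigma$ or $\dn\up\ci$. By Proposition \ref{BS} both $F_{j+1}L$ and $E_jL$ are irreducible. We conclude that sphericity of an irreducible module is unaffected by the moves
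\begin{equation}\label{moves}
\ci\ci\sigma\leftrightarrow\sigma\ci\ci,\qquad\sigma\sigma\cx\leftrightarrow\cx\sigma\sigma,\qquad\dn\ci\up\leftrightarrow\cx\ci\ci.
\end{equation}

We use induction on the number $d$ of pairs $\dn\dn$. If $d=0$, then $L(\lambda)=K(\lambda)$ and Proposition \ref{known} applies. Let $d>0$. The rightmost pair $\dn\dn$ is followed by a pair $\up\up$, so the diagram contains a word
$$\dn\ci^{2a}\dn\ w\ \up\ci^{2b}\up,$$
where $w$ consists of syllables $\cx$ and $\ci\ci$. The first two moves turn it into $\ci^{2a}\dn\dn\up\up\,w\,\ci^{2b}$. The new weight is admissible, has no mixed pairs and has the same $d$. So we may assume that $\lambda$ has two pairs $\dn\dn$, $\up\up$ at the vertices $i-1,i,i+1,i+2$.

Let $\nu$ and $\nu'$ be obtained from $\lambda$ by putting $\dn\cx\ci\up$ and $\up\cx\ci\dn$ at these vertices. Showing only these four labels, we have
$$\Phi(F_iL(\nu))\cong\Phi(E_{i-1}L(\nu))=\Phi(L(\cx\dn\ci\up))\cong\Phi(L(\cx\cx\ci\ci)).$$
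The last space is non-zero by induction. Hence there is a non-zero map $F_iL(\nu)\to\cO$. Let $L(\mu)$ be an irreducible submodule of its image. It is spherical, so $\mu$ is admissible, and $\mu$ has the same core as $\lambda$. It remains to prove that $\mu=\lambda$.

Since $L(\mu)$ is a composition factor of $F_iL(\nu)$, we have
$$\Hom_\g(E_iP(\mu),L(\nu))=\Hom_\g(P(\mu),F_iL(\nu))\ne0.$$
So $P(\nu)$ is a summand of the projective module $E_iP(\mu)$. The weight $\nu$ has the cap $(i-1,i+2)$, so $K(\nu)$ and $K(\nu')$ both occur in the Kac flag of $E_iP(\mu)$. Therefore $P(\mu)$ has Kac factors $K(\kappa),K(\kappa')$ which agree with $\nu,\nu'$ respectively outside $\{i,i+1\}$.

By part 3 of Proposition \ref{BS}, the set where $\kappa$ and $\kappa'$ differ is a union of caps of $\mu$. It contains $i-1$ and lies in $[i-1,i+2]$. So $\mu$ has a cap which starts at $i-1$ and ends in this segment. As $(i-1,i)$ and $(i+1,i+2)$ are pure pairs and $\mu$ is admissible, its labels there must be $\dn\dn\up\up$. Now part 2 of Proposition \ref{BS} gives $E_iP(\mu)\cong P(\mu')^{\oplus2}$, where $\mu'$ is $\mu$ with $\cx\ci$ put at $i,i+1$. Hence $\mu'=\nu$, that is, $\mu=\lambda$.
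\end{proof}

\begin{proposition}\label{ss}
Let $\chi$ be admissible with $r(\chi)=0$. Then every zonal module in $\cF_\chi$ is semisimple. Consequently $\cO_\chi^{\fk}$ lies in the socle of $\cO_\chi$, which is the multiplicity-free sum of the $L(\lambda)$ with $\lambda$ admissible of central character $\chi$.
\end{proposition}

\begin{proof}
Let $U\subset\cO_\chi$ be a non-zero zonal module and $\lambda$ a maximal weight of $U$. Its weight space is
$$U_\lambda=\Hom_\g(K(\lambda),U)\subset\Phi(K(\lambda)).$$
So $\lambda$ is admissible and $\dim U_\lambda=1$. By Proposition \ref{pure} the essentially unique map $K(\lambda)\to\cO$ factors through $L(\lambda)$. Hence $L(\lambda)$ is a submodule of $U$.

The module $U^\natural$ is also zonal and has the same character. By the same argument $L(\lambda)$ is a submodule of $U^\natural$, so it is a quotient of $U$. The composition $L(\lambda)\to U\to L(\lambda)$ is non-zero on the weight $\lambda$. Thus $L(\lambda)$ is a direct summand of $U$. Its complement is again zonal, and semisimplicity follows by induction on the length. The description of the socle follows from (\ref{frob}) and Proposition \ref{pure}.
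\end{proof}

Now let $\chi$ be any admissible central character. Replace each of its mixed syllables $\bu\ci^{2l+1}\bu$ by the syllables $\cx(\ci\ci)^{l+1}$. This gives an admissible character $\chi^0$ with no mixed pairs and with the same pure pairs as $\chi$. One returns from $\chi^0$ to $\chi$ by steps (\ref{steps}), through admissible characters. Namely, the pair $(p_t,q_t)$ is created by $T_{p_t}$ and then lengthened by $T_{p_t+2},\dots,T_{q_t-2}$.

Let $T:\cF_{\chi^0}\to\cF_\chi$ be the composition of all these functors, and $T^*$ its two-sided adjoint. Exactly $r$ of the steps have $e=2$, so by Proposition \ref{T}
\begin{equation}\label{TT}
\begin{gathered}
\cO_\chi\cong T\cO_{\chi^0},\qquad T^*TU\cong U^{\oplus2^r},\\
\Phi(TU)\cong\Phi(U)^{\oplus2^r},\qquad(TU)^{\fk}\cong(U^{\fk})^{\oplus2^r},
\end{gathered}
\end{equation}
naturally in $U\in\cF_{\chi^0}$. By Proposition \ref{BS}, for any weight $\mu$ with character $\chi$,
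\begin{equation}\label{Tstar}
T^*L(\mu)=\begin{cases}L(\mu^0)&\text{if all mixed pairs of $\chi$ are labelled $\dn\up$ in $\mu$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Here $\mu^0$ is the weight with character $\chi^0$ which has the same labels as $\mu$ on the pure pairs.

\begin{proof}[Proof of Theorem \ref{class}]
A spherical irreducible module has admissible central character, so let $\chi$ be admissible and let $\mu$ have character $\chi$. By (\ref{frob}) and (\ref{TT}),
$$\Phi(L(\mu))=\Hom_\g(L(\mu),T\cO_{\chi^0})=\Phi(T^*L(\mu)).$$
By (\ref{Tstar}) and Propositions \ref{known} and \ref{pure}, this space is non-zero exactly when all mixed pairs are labelled $\dn\up$ and $\mu^0$ is admissible. This says that $\mu$ is reduced.
\end{proof}

\begin{corollary}\label{conj}
The statement ``if the highest weights of $L(\lambda)$ and $L(\lambda)^*$ are admissible, then $L(\lambda)$ is spherical'' holds for all $\lambda$ if and only if $n\le2$ or $m=1$.
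\end{corollary}

\begin{proof}
Let $\hat\lambda$ be obtained from $\lambda$ by exchanging the labels on all caps. It is the largest weight in the Kac flag of $P(\lambda)$. So $K(\hat\lambda)$ is a submodule of $P(\lambda)$ and has socle $L(\lambda)$. Recall that $K(\hat\lambda)^*\cong K(2\rho_1-w_0\hat\lambda)$, where $2\rho_1=(2m,\dots,2m\,|-n,\dots,-n)$ and $w_0$ is the longest element of $S_n\times S_{2m}$ \cite[Section 5]{SV}. Hence $L(\lambda)^*$ has highest weight $2\rho_1-w_0\hat\lambda$, which is admissible if and only if $\hat\lambda$ is.

Suppose that $n\le2$ or $m=1$, and that $\lambda$ is admissible but not reduced. Then $r\ge1$, so $d=0$ by (\ref{ineq}). Take the leftmost mixed pair labelled $\up\dn$. Every $\dn$ to its left is joined by a cap to its partner in a mixed pair. So the $\up$ of our pair lies on no cap, and $\hat\lambda$ labels this mixed pair $\up\up$. Thus $\hat\lambda$ is not admissible.

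Suppose that $n\ge3$ and $m\ge2$. Take an admissible weight $\lambda$ containing the consecutive syllables
$$\dn\dn\quad\up\ci\dn\quad\up\up,$$
together with $n-3$ syllables $\cx$ and $m-2$ syllables $\ci\ci$, all other syllables being $\up\up$. In $\hat\lambda$ the three displayed syllables become $\up\up\ \ \dn\ci\up\ \ \dn\dn$. So $\lambda$ and $\hat\lambda$ are admissible, but $\lambda$ is not reduced.
\end{proof}

\section{Proof of the main theorem}

Let $\chi$ be admissible. By Theorem \ref{class}, $\Lambda(\chi)$ is the set of reduced weights with character $\chi$. The map $\lambda\mapsto\lambda^0$ is a bijection from it onto the set of admissible weights with character $\chi^0$. Define
$$Q(\lambda)=TL(\lambda^0),\qquad\lambda\in\Lambda(\chi).$$
By adjunction and (\ref{Tstar}), the socle and the maximal semisimple quotient of $Q(\lambda)$ are both isomorphic to $L(\lambda)$. We shall see below that $Q(\lambda)$ is the spherical cover in the sense of the Introduction.

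\begin{thm}\label{act}
The space $Q(\lambda)^{\fk}$ has the structure of a free $R_r$-module of rank one, on which
\begin{equation}\label{action}
z_f=\chi(z_f)+\sum_{t=1}^r\big(f'(q_t)-f'(p_t)\big)\epsilon_t
\end{equation}
for every polynomial $f$. The image of $Z(\g)$ is the whole of $R_r$.
\end{thm}

\begin{proof}
The numbers $p_t,q_t$ are distinct, so $f'$ can take arbitrary values at them. Thus the second statement follows from the first.

We prove the first statement for all the modules between $L(\lambda^0)$ and $Q(\lambda)$, by induction on the number of steps. It is clear for $L(\lambda^0)$. Suppose that it holds for $U\in\cF_{\chi'}$, with mixed pairs $(p_t,q_t)$, $1\le t\le s$, and let $T_j$ be the next step. Each $\epsilon_t$ is the action of a central element $z$. It therefore acts on $(E_jF_jU)^{\fk}$ as $z^U$, compatibly with $\xi$, $\iota$ and $\tau$.

By (\ref{exp}) and (\ref{action}), on $U^{\fk}$ we have
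\begin{equation}\label{Bu}
B(u)=B_{\chi'}(u)\prod_{t=1}^s\Big(1+\epsilon_t\big(b(u-q_t)-b(u-p_t)\big)\Big),\qquad b(u)=\frac1u-\frac1{u+1}.
\end{equation}
Here $B_{\chi'}$ is the function (\ref{PP}), which has a pole of order $e$ at $j$. Note that $b(u-p)$ is regular at $u=j$ unless $p\in\{j,j+1\}$.

Suppose that $\pi\in R_s[u]$ is a monic polynomial of degree $e$ such that $\pi(u)B(u)$ is regular at $j$. By (\ref{res}), for $v\in U^{\fk}$ the vector $\pi(\xi)\iota v$ is killed by all the maps $\tau\xi^a$. So it is zero by Lemma \ref{EF}. Part 2 of Proposition \ref{T} then shows that
$$(T_jU)^{\fk}\cong R_s[\xi]/(\pi(\xi)).$$
We find such a polynomial in each of the two cases.

If $e=2$, the step creates a new pair $(j,j+2)$. The vertices $j,j+1$ are not free for $\chi'$, so the product in (\ref{Bu}) is regular at $j$, and we can take $\pi=(u-j)^2$. Put $\epsilon=\epsilon_{s+1}=\xi-j$. Then $(T_jU)^{\fk}\cong R_{s+1}$.

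If $e=1$, the step replaces $q_t=j$ by $j+2$ for one $t$. Put $\epsilon=\epsilon_t$. The product in (\ref{Bu}) equals $1+\epsilon/(u-j)$ times a function regular at $j$. Since
$$(u-j-\epsilon)\Big(1+\frac{\epsilon}{u-j}\Big)=u-j,$$
we can take $\pi=u-j-\epsilon$. Then $(T_jU)^{\fk}\cong R_s$.

In both cases $\xi=j+\epsilon$ with $\epsilon^2=0$. By part 3 of Proposition \ref{T},
$$z_f=z_f^U+f(j+2)-f(j)+\big(f'(j+2)-f'(j)\big)\epsilon.$$
Each step (\ref{steps}) changes the value of the central character on $z_f$ by $f(j+2)-f(j)$. So this is formula (\ref{action}) for $T_jU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\A(\chi)\ne0$, then $\cO_\chi$ has an irreducible submodule, so $\chi$ is admissible. Let $S=\bigoplus L(\lambda^0)$ be the socle of $\cO_{\chi^0}$. By (\ref{TT}) and exactness, $TS=\bigoplus Q(\lambda)$ is a submodule of $\cO_\chi$. Proposition \ref{ss} gives $S^{\fk}=\cO_{\chi^0}^{\fk}$. The last isomorphism in (\ref{TT}) is natural, so $(TS)^{\fk}=\cO_\chi^{\fk}$. Together with (\ref{ident}) this gives
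\begin{equation}\label{dec}
\A(\chi)\cong\cO_\chi^{\fk}=\bigoplus_{\lambda\in\Lambda(\chi)}Q(\lambda)^{\fk}.
\end{equation}

Choose a generator $\omega_\lambda$ of the $Z(\g)$-module $Q(\lambda)^{\fk}$, and consider the $Z(\g)$-linear map
$$\Phi(Q(\lambda))\to\cO_\chi^{\fk},\qquad l\mapsto\phi_{\omega_\lambda,l}.$$
If $l_0$ is evaluation at the identity on $Q(\lambda)\subset\cO$, this map sends $l_0\circ z$ to $z\omega_\lambda$. So its image contains $Q(\lambda)^{\fk}$. Both $\Phi(Q(\lambda))$ and $Q(\lambda)^{\fk}$ have dimension $2^r$ by (\ref{TT}), so it is an isomorphism between them. The sum of these maps, followed by $i^*$, is the isomorphism $\Psi$.

To finish part 1 we check that $Q(\lambda)$ is the spherical cover. Let $l\ne0$ be an invariant functional pulled back from the quotient $L(\lambda)$. We have just seen that $\phi_{\omega_\lambda,l}\ne0$. So $\omega_\lambda$ does not lie in the unique maximal submodule, and hence generates $Q(\lambda)$. Thus $Q(\lambda)$ is zonal.

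Now let $U$ be any zonal module whose only irreducible quotient is $L(\lambda)$. By (\ref{dec}) we may assume that $U$ is generated by a vector $\sum_\mu z_\mu\omega_\mu\in\cO_\chi$ with $z_\mu\in Z(\g)$. Each module $z_\mu Q(\mu)$ is a quotient of $U$, and if it is non-zero it has the quotient $L(\mu)$. Hence only $\mu=\lambda$ occurs, and $U=z_\lambda Q(\lambda)$ is a quotient of $Q(\lambda)$.

Part 2 follows from (\ref{dec}), (\ref{ineq}) and Theorem \ref{act}, because formula (\ref{action}) does not depend on $\lambda$.

In the regular representation of $R_r$ the joint eigenvectors form the line spanned by $\epsilon_1\cdots\epsilon_r$. In $Q(\lambda)^{\fk}$ this line contains the invariant vector of the socle $L(\lambda)\subset\cO$, which is the zonal spherical function of $L(\lambda)$. This proves part 3.

If $d(\chi)=0$, then $\Lambda(\chi)=\{\lambda\}$ and $\lambda^0$ is typical. So $L(\lambda^0)$ is projective, hence so is $Q(\lambda)$, and $Q(\lambda)\cong P(\lambda)$. If $d(\chi)>0$, then $\Lambda(\chi)$ is infinite and all $\lambda^0$ are atypical. In this case $T^*Q(\lambda)\cong L(\lambda^0)^{\oplus2^r}$ is not projective, so $Q(\lambda)$ is not projective either. This proves part 4.
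\end{proof}

\begin{corollary}
Every joint eigenfunction of $\D$ in $\A$ is a finite linear combination of zonal spherical functions of irreducible modules. A non-zero finite-dimensional generalised eigenspace contains exactly one eigenfunction up to a factor, as was expected in \cite[Section 9]{SV}.
\end{corollary}

\begin{corollary}\label{jordan}
On $\A(\chi)$ we have
$$\mathcal L_2=\chi(\mathcal L_2)+\frac12\sum_{t=1}^r(q_t-p_t)\epsilon_t.$$
In particular, the largest Jordan blocks of $\mathcal L_2$ on $\A(\chi)$ have size $r+1$.
\end{corollary}

\begin{proof}
Up to a constant, the quadratic Casimir element is $z_f$ with $f(a)=a^2+(\delta-1)a$. Apply (\ref{action}) and Proposition \ref{known}. All the coefficients $q_t-p_t$ are non-zero, so the $r$-th power of the nilpotent part is non-zero, while its $(r+1)$-th power vanishes.
\end{proof}

\section{Zonal spherical functions for $X=(\mathfrak{gl}(3,4),\mathfrak{osp}(3,4))$}

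Let $n=3$, $m=2$, and let $\chi$ be the central character of the trivial module. The weight $0$ has the diagram $\dn\dn\dn\ci\up$ at the vertices $-2,\dots,2$, and $\up$ elsewhere. There is one mixed pair $(0,2)$, and the pure pairs are
$$\dots,(-4,-3),\ (-2,-1),\ (3,4),\ (5,6),\dots$$
Thus $r=d=1$. By Theorem \ref{main}, $\A(\chi)$ is an infinite direct sum of two-dimensional Jordan blocks, one for each pure pair, and $\mathcal L_2=\epsilon_1$ by Corollary \ref{jordan}.

One Jordan block is easy to see. Formula (\ref{L2}) gives $\mathcal L_2N_{\pm1}=\frac12(1+\delta)N_{\pm1}$ for all $n,m$, and here $\delta=-1$. The Leibniz rule then gives
\begin{equation}\label{ex}
\mathcal L_2(N_1N_{-1})=-2\delta=2,\qquad\mathcal L_2(1)=0.
\end{equation}

Now take $\lambda=(2,0,0\,|\,0,0,-1,-1)$. Its diagram at $-2,\dots,4$ is $\dn\dn\up\ci\dn\up\up$, so it is the weight used in Corollary \ref{conj}. We have $\hat\lambda=(4,4,2\,|-2,-2,-3,-3)$ and $2\rho_1-w_0\hat\lambda=\lambda$. Thus $L(\lambda)$ is self-dual with admissible highest weight, but by Theorem \ref{class} it is not spherical.

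This can be confirmed without translation functors. The module $L(\lambda)$ is a subquotient of $S^2V\otimes S^2V^*$. If it were spherical, its zonal spherical function would be a non-constant combination of $1$ and the ratios of two of the variables $x_i,y_j$. Symmetry and quasi-invariance force such a combination to be $\alpha N_1N_{-1}+\beta$ with $\alpha\ne0$. By (\ref{ex}) this is not an eigenfunction of $\mathcal L_2$.

\section{Concluding remarks}

The infinite-dimensional generalised eigenspaces turn out to be no more complicated than the finite-dimensional ones. The degree of atypicality splits as $r+2d$, and only the $r$ mixed pairs produce Jordan blocks. The $d$ pairs $\dn\dn$ move along the line and label the free generators.

We have determined the socle and the invariants of the $\g$-module $\cO_\chi$, but not its full structure. For $d=0$ we have $\cO_{\chi^0}=L(\lambda^0)$, and hence $\cO_\chi\cong P(\lambda)$. For $d>0$ formula (\ref{TT}) reduces the question to the case $r=0$.

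Lemma \ref{refl} uses the self-duality of $V$ over $\fk$, and we make no claim about the other classical series of symmetric pairs considered in \cite{SV}. Analogous relations between translation functors may exist for them, and would give an approach to the conjecture of \cite{Sh}. It is also natural to ask whether part 2 of Theorem \ref{main} holds for other negative rational $k$, where no symmetric pair is available.

\end{document}
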